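\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\DeclareMathOperator{\tww}{tww}
\DeclareMathOperator{\otww}{otww}
\DeclareMathOperator{\ctww}{ctww}
\DeclareMathOperator{\ttww}{ttww}
\DeclareMathOperator{\rw}{rw}
\DeclareMathOperator{\lrw}{lrw}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\preceq}{\preccurlyeq}

\title{Variants of twin-width: short proofs by splitting parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Twin-width measures a contraction sequence by the degree of its red graphs.
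Bonnet, Kim, Reinald, and Thomassé proved that measuring instead the size of the red components, the number of red edges, or the red out-degree gives back rank-width, linear rank-width, and twin-width, respectively, up to functional equivalence.
We give short self-contained proofs of these three equivalences.

The gain is largest for the third, whose proof went through mixed minors and the Marcus--Tardos theorem.
We simply split every part according to the parts to which its vertices are complete.
This shows that graphs of oriented twin-width~$d$ have twin-width less than $(d+2)2^d$.
The bound replaces a double-exponential one, is optimal up to a factor $O(d)$, and answers a question of Bonnet and Déprés.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{partition sequence}, or \emph{contraction sequence}, of a graph starts with every vertex in a part of its own, and merges two parts at a time until a single part is left.
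At each step, two parts are joined by a \emph{red edge} if there is both an edge and a non-edge between them.
The \emph{twin-width} $\tww(G)$ is the least $d$ such that some sequence of $G$ keeps all red degrees at most~$d$~\cite{tww1}.
Bounding instead the size of the red components, the number of red edges, or the out-degrees in a directed version of the red graph defines the \emph{component}, \emph{total}, and \emph{oriented twin-width}, written $\ctww$, $\ttww$, and $\otww$.
Formal definitions are in Section~\ref{sec:prelim}.

The main theorem of Bonnet, Kim, Reinald, and Thomassé~\cite{tww6} states that these three parameters are functionally equivalent to rank-width ($\rw$), linear rank-width ($\lrw$), and twin-width: in each pair, either parameter is bounded by a function of the other.\footnote{This is the three-part theorem in Section~2.2 of~\cite{tww6}, which gathers Theorems~1 and~3 of the arXiv version. The results of~\cite{tww6} on spanning twin-width and on model checking are separate, and are not treated here.}
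We prove it from the definitions, in the following explicit form.

\begin{theorem}\label{thm:rank}
Every graph $G$ satisfies
\[
\rw(G)\leq\ctww(G)\leq 2^{\rw(G)+1}
\qquad\text{and}\qquad
\lrw(G)\leq\ttww(G)\leq\binom{2^{\lrw(G)}+2}{2}.
\]
\end{theorem}

\begin{theorem}\label{thm:oriented}
Every graph $G$ satisfies $\otww(G)\leq\tww(G)<(\otww(G)+2)\,2^{\otww(G)}$.
\end{theorem}

All three upper bounds are obtained in the same way.
We split each part of a given sequence into a bounded number of classes, by an explicit rule under which the resulting partitions are nested.
We then pass from each of these partitions to the next by merging in an arbitrary order.

Let us compare this with the earlier proofs.
In~\cite{tww6}, a sequence of small oriented width is used to order the adjacency matrix without large mixed minors.
The grid theorem for twin-width~\cite{tww1}, which rests on the Marcus--Tardos theorem~\cite{MT}, then gives $\tww(G)\leq 2^{2^{O(\otww(G))}}$.
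Ganian and Rocton~\cite[Section~3]{GR} made this route constructive, in fixed-parameter time and with a triple-exponential bound.
Our proof of Theorem~\ref{thm:oriented} uses none of these tools, takes half a page, and converts the sequence in polynomial time.
Bonnet and Déprés~\cite{BD} showed that an exponential loss is necessary, and asked whether one exponential suffices.
Theorem~\ref{thm:oriented} shows that it does.

The equivalences of Theorem~\ref{thm:rank} are proved in~\cite{tww6} through boolean-width, by editing a tree along the contractions while maintaining invariants.
Baril, Couceiro, and Lagerkvist~\cite{BCL} translate between contraction sequences and clique-width expressions.
They relate $\ctww$ linearly to clique-width, and $\ttww$ quadratically to linear clique-width.
For this theorem our contribution is the shorter argument, which has no trees to edit, expressions to build, or invariants to maintain; we do not claim the bounds as new.
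The two underlying ideas are already in~\cite{tww6}: merge vertices that are twins across a cut, and read a decomposition off the red components.
Counting the parts that meet a red edge comes from~\cite{BCL}.

The general scheme of splitting parts by type and then filling in the missing merges is also known.
It is the last step in the proof of the grid theorem~\cite{tww1}, and it reappears in~\cite{tww4}, with a final count much like ours.
A related refinement under a rank hypothesis is in~\cite[Section~5.2]{BCDGK}.
The new point in Theorem~\ref{thm:oriented} is that, with a suitable splitting rule, this step applies directly to the oriented sequence, so that everything preceding it can be dropped.

\paragraph*{Organization of the paper.}
Section~\ref{sec:prelim} contains the definitions.
Theorem~\ref{thm:rank} is proved in Section~\ref{sec:rank}, and Theorem~\ref{thm:oriented} in Section~\ref{sec:oriented}.
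These two sections are independent.

\section{Preliminaries}\label{sec:prelim}

Throughout, $G=(V,E)$ is a finite simple graph on $n\geq2$ vertices; both theorems are trivial for $n=1$.
We write $N(x)$ for the open neighborhood of $x$, and $[k]$ for $\{1,\dots,k\}$.
Two disjoint sets of vertices are \emph{complete} if all edges between them are present, \emph{anticomplete} if none is, and \emph{homogeneous} in either case.
We often use that homogeneity passes to subsets.

\subsection{Partition sequences}

A \emph{partition sequence} is a sequence $\cP_n,\dots,\cP_1$ of partitions of $V$ in which $\cP_n$ consists of singletons and $\cP_i$ arises from $\cP_{i+1}$ by merging two parts.
In particular,
\begin{equation}\label{eq:one}
\text{a union of $s$ parts of $\cP_i$ is a union of at most $s+1$ parts of $\cP_{i+1}$.}
\end{equation}
The sequence is \emph{linear} if each $\cP_i$ has at most one non-singleton part.
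Equivalently, its non-singleton parts are prefixes of a fixed ordering of $V$.

The \emph{red graph} of a partition has the parts as its vertices.
It has an edge between any two distinct non-homogeneous parts, and a loop on every non-singleton part.
Its connected components are the \emph{red components}, and we identify each of them with the union of its parts.
For distinct parts $X$ and $Y$, there is an \emph{arc} $X\to Y$ if some vertex of $Y$ has both a neighbor and a non-neighbor in $X$.

Each of the four parameters is the minimum, over partition sequences, of the largest value that the following quantity takes along the sequence:
\begin{itemize}
\item for $\otww(G)$, the number of arcs leaving a part;
\item for $\tww(G)$, the red degree of a part, loops excluded;
\item for $\ctww(G)$, the number of parts in a red component;
\item for $\ttww(G)$, the number of red edges, loops included.
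\end{itemize}
These are the conventions of~\cite{tww6}.

We write $\cQ\preceq\cR$ if every part of $\cQ$ is contained in a part of $\cR$.
A \emph{chain} is a sequence of partitions $\cQ_n\preceq\dots\preceq\cQ_1$ that starts with the singletons and ends with $\{V\}$.
One step of a chain may perform many merges, or none.
To \emph{fill} a chain, drop the repetitions and perform the merges of each step one at a time, in any order.

\begin{observation}\label{obs:fill}
Filling a chain $\cQ_n,\dots,\cQ_1$ gives a partition sequence, every term $\cR$ of which satisfies $\cQ_{i+1}\preceq\cR\preceq\cQ_i$ for some $i\in[n-1]$.
\end{observation}

\subsection{Branch decompositions}

For a non-empty $X\subseteq V$, consider the submatrix of the adjacency matrix with rows $X$ and columns $V\setminus X$.
Let $\rho(X)$ be its rank over $\mathbb F_2$.
Let $\nu(X)=|\{N(x)\setminus X : x\in X\}|$ be its number of distinct rows, as in the definition of module-width~\cite{Rao}.
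The rows span a space with $2^{\rho(X)}$ elements, so
\begin{equation}\label{eq:rank}
\rho(X)\leq\nu(X)\leq2^{\rho(X)}.
\end{equation}

A \emph{branch decomposition} is a tree with leaf set $V$ whose internal nodes have degree~3.
Each edge splits the leaves into two sets, which have the same value of $\rho$, and the \emph{width} of the tree is the largest of these values.
The \emph{rank-width} is the least width of a branch decomposition.
The \emph{linear rank-width} is the least width of one whose internal nodes form a path.

\begin{observation}\label{obs:rw}
We have $\rw(G)\leq k$ if and only if $G$ has a partition sequence all of whose parts $X$ satisfy $\rho(X)\leq k$.
The same holds for $\lrw(G)$ and linear sequences.
\end{observation}

Indeed, root a branch decomposition by subdividing an edge (in the linear case, a leaf edge at an end of the path), and merge siblings from the bottom up.
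Conversely, the parts of a partition sequence form a rooted binary tree under inclusion, and suppressing its root gives a branch decomposition.
In both directions, the cuts of the tree are the pairs $\{X,V\setminus X\}$ where $X\neq V$ is a part.

\section{Between branch decompositions and partition sequences}\label{sec:rank}

We begin with the upper bounds of Theorem~\ref{thm:rank}.

\begin{lemma}\label{lem:split}
If $G$ has a partition sequence $\cP_n,\dots,\cP_1$ all of whose parts $X$ satisfy $\nu(X)\leq m$, then $\ctww(G)\leq2m$.
If moreover the sequence is linear, then $\ttww(G)\leq\binom{m+2}{2}$.
\end{lemma}

\begin{proof}
Obtain $\cQ_i$ by splitting each $X\in\cP_i$ into at most $m$ classes, according to the value of $N(x)\setminus X$.
Two vertices with the same neighbors outside $X$ keep this property when $X$ grows, and $\cQ_1=\{V\}$.
So $\cQ_n,\dots,\cQ_1$ is a chain.
Two classes $A,B$ lying in different parts of $\cP_i$ are homogeneous, because for all $a,a'\in A$ and $b,b'\in B$,
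\[
ab\in E\iff a'b\in E\iff a'b'\in E.
\]

Fill the chain, and consider a term $\cR$ with $\cQ_{i+1}\preceq\cR\preceq\cQ_i$.
As $\cR\preceq\cQ_i$, each red component of $\cR$ lies within one part of $\cP_i$.
By~\eqref{eq:one}, this part contains at most $2m$ parts of $\cQ_{i+1}$, and hence at most $2m$ parts of $\cR$.

In the linear case, all red edges of $\cR$ lie within the only non-singleton part of $\cP_i$.
This is a part of $\cP_{i+1}$ plus one vertex, so it contains at most $m+1$ parts of $\cR$.
These carry at most $\binom{m+1}{2}+m+1=\binom{m+2}{2}$ red edges, loops included.
\end{proof}

For the converse, we coarsen the partitions instead of refining them.

\begin{lemma}\label{lem:coarsen}
If $\ctww(G)\leq d$, then $G$ has a partition sequence all of whose parts $Z$ satisfy $\nu(Z)\leq d$.
If $\ttww(G)\leq d$, then $G$ has such a sequence that is linear.
\end{lemma}

\begin{proof}
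Let $\cP_n,\dots,\cP_1$ witness the hypothesis, and let $\cC_i$ be the partition of $V$ into the red components of $\cP_i$.
Red-adjacent parts of $\cP_{i+1}$ lie in equal or red-adjacent parts of $\cP_i$, so $\cC_n,\dots,\cC_1$ is a chain.

Call a set \emph{$i$-closed} if it is a union of parts of $\cC_i$.
If an $i$-closed set $Z$ consists of $s$ parts of $\cP_i$, then $\nu(Z)\leq s$, since the vertices of one part have the same neighbors outside $Z$.
This implies the following.
\begin{quote}
$(\ast)$ Let $C$ be an $i$-closed set consisting of at most $d$ parts of $\cP_i$.
Then every non-empty $(i+1)$-closed set $Z\subseteq C$ satisfies $\nu(Z)\leq d$.
\end{quote}
Indeed, either $Z=C$, or by~\eqref{eq:one} the set $Z$ consists of at most $d$ parts of $\cP_{i+1}$.

For the first statement, fill the chain $\cC_n,\dots,\cC_1$.
If $\cC_{i+1}\preceq\cR\preceq\cC_i$, then each part of $\cR$ is $(i+1)$-closed and lies in a red component of $\cP_i$, so $(\ast)$ applies.

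For the second, let $S_i$ be the union of the non-singleton parts of $\cC_i$, so that $\emptyset=S_n\subseteq\dots\subseteq S_1=V$.
Two singletons are always homogeneous, so each red component within $S_i$ has a loop, and thus has at least as many red edges as parts.
Hence $S_i$ consists of at most $d$ parts of $\cP_i$.
Order $V$ so that every $S_i$ is a prefix.
Any non-empty prefix $Z$ satisfies $S_{i+1}\subseteq Z\subseteq S_i$ for some $i$.
It is $(i+1)$-closed, since all parts of $\cC_{i+1}$ outside $S_{i+1}$ are singletons.
By $(\ast)$, $\nu(Z)\leq d$.
Singletons have $\nu=1\leq d$, so this ordering defines the required linear sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
By Observation~\ref{obs:rw} and~\eqref{eq:rank}, Lemma~\ref{lem:coarsen} gives the lower bounds, and Lemma~\ref{lem:split} with $m=2^{\rw(G)}$ or $m=2^{\lrw(G)}$ gives the upper bounds.
\end{proof}

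We only used that $\rho$ is symmetric and satisfies~\eqref{eq:rank}.
The cut function of boolean-width has both properties, so Theorem~\ref{thm:rank} also holds for boolean-width and linear boolean-width.

\section{Oriented twin-width}\label{sec:oriented}

A part $X$ with few outgoing arcs may have large red degree, because of the parts $Y$ with $Y\to X$ and $X\not\to Y$.
But every vertex of such a $Y$ is complete or anticomplete to $X$, so cutting $Y$ in two removes the red edge.
This cut is charged to an arc leaving $Y$, and therefore no part is cut many times.

\begin{proof}[Proof of Theorem~\ref{thm:oriented}]
The two ends of an arc are not homogeneous, so $\otww(G)\leq\tww(G)$.

Let $\cP_n,\dots,\cP_1$ be a partition sequence in which at most $d$ arcs leave each part.
Obtain $\cQ_i$ by splitting every part of $\cP_i$ into classes, according to the value of
\[
K_i(x)=\{Y\in\cP_i : Y\subseteq N(x)\}.
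\]
Since $x\notin N(x)$, the part containing $x$ is never in $K_i(x)$.
We check three properties.

\medskip\noindent
(a) \emph{The sequence $\cQ_n,\dots,\cQ_1$ is a chain.}
A vertex is complete to $Y\cup Y'$ exactly when it is complete to both $Y$ and $Y'$.
So $K_{i+1}(x)$ determines $K_i(x)$, which together with $\cP_{i+1}\preceq\cP_i$ gives $\cQ_{i+1}\preceq\cQ_i$.
Also $\cQ_n=\cP_n$, and $\cQ_1=\{V\}$ because $K_1(x)$ is always empty.

\medskip\noindent
(b) \emph{Each $X\in\cP_i$ is split into at most $2^d$ classes.}
Let $x,x'\in X$ and $Y\in K_i(x)\setminus K_i(x')$.
Then $Y\neq X$, and some vertex of $Y$ is adjacent to $x$ but not to $x'$, so $X\to Y$.
Thus the sets $K_i(x)$ with $x\in X$ differ only on the at most $d$ out-neighbors of $X$.

\medskip\noindent
(c) \emph{If $X,Y\in\cP_i$ are distinct and $X\not\to Y$, then every class $B\in\cQ_i$ within $Y$ is homogeneous with $X$.}
As $X\not\to Y$, each $y\in B$ is complete or anticomplete to $X$.
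It is complete exactly when $X\in K_i(y)$, and $K_i$ is constant on $B$.

\medskip
Fill the chain, and consider a term $\cR$ with $\cQ_{i+1}\preceq\cR\preceq\cQ_i$.
Let $A\in\cR$, let $X$ be the part of $\cP_i$ containing $A$, and let $W$ be the union of $X$ and its out-neighbors in $\cP_i$.
By (c) and $\cR\preceq\cQ_i$, the part $A$ and all its red neighbors in $\cR$ lie within $W$.
Now $W$ consists of at most $d+1$ parts of $\cP_i$, hence of at most $d+2$ parts of $\cP_{i+1}$ by~\eqref{eq:one}, hence of at most $(d+2)2^d$ parts of $\cQ_{i+1}$ by (b).
As $\cQ_{i+1}\preceq\cR$, it contains at most that many parts of $\cR$, one of which is $A$.
So the red degree of $A$ is less than $(d+2)2^d$.
\end{proof}

The new sequence can clearly be computed from the old one in polynomial time.

\paragraph*{Extension to binary structures.}
Suppose that each ordered pair of distinct elements has a type $\tau(x,y)\in[\alpha]$, which determines $\tau(y,x)$.
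Parts $X,Y$ are then homogeneous if $\tau$ is constant on $X\times Y$, and $X\to Y$ if $\tau(\cdot,y)$ is non-constant on $X$ for some $y\in Y$.
Let $K_i(x)$ record $\min_{y\in Y}\tau(x,y)$ for every $Y\in\cP_i$ not containing $x$.
Property~(a) holds because a minimum over a union is a minimum of minima.
Property~(b) holds with $\alpha^d$ in place of $2^d$.
In~(c), the function $\tau(y,\cdot)$ is constant on $X$, so it equals the recorded minimum.
The twin-width is therefore less than $(d+2)\alpha^d$.

\paragraph*{Tightness.}
For every $0<\varepsilon\leq1/2$ and every integer $t>1/\varepsilon$, Bonnet and Déprés~\cite{BD} construct a graph of oriented twin-width at most $t+1$ and twin-width greater than $2^{(1-\varepsilon)t}$.
Let $f(d)$ be the largest twin-width of a graph of oriented twin-width at most $d$.
Their result with $t=d-1$ and $\varepsilon=2/t$, together with Theorem~\ref{thm:oriented}, gives
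\[
2^{d-3}<f(d)<(d+2)\,2^d\qquad\text{for all } d\geq6.
\]
We leave open whether $f(d)=O(2^d)$.

\begin{thebibliography}{9}

\bibitem{BCL}
Ambroise Baril, Miguel Couceiro, and Victor Lagerkvist.
\newblock Improved bounds for twin-width parameter variants with algorithmic applications to counting graph colorings.
\newblock arXiv:2509.05122, 2025.

\bibitem{BCDGK}
Édouard Bonnet, Yeonsu Chang, Julien Duron, Colin Geniet, and O-joung Kwon.
\newblock Moderately beyond clique-width: reduced component max-leaf and related parameters.
\newblock arXiv:2604.19138, 2026.

\bibitem{BD}
Édouard Bonnet and Hugues Déprés.
\newblock Twin-width can be exponential in treewidth.
\newblock {\em J. Comb. Theory, Ser. B}, 161:1--14, 2023. arXiv:2204.07670.

\bibitem{tww4}
Édouard Bonnet, Ugo Giocanti, Patrice Ossona de Mendez, Pierre Simon, Stéphan Thomassé, and Szymon Toruńczyk.
\newblock Twin-width IV: ordered graphs and matrices.
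\newblock In {\em STOC 2022}. arXiv:2102.03117.

\bibitem{tww6}
Édouard Bonnet, Eun Jung Kim, Amadeus Reinald, and Stéphan Thomassé.
\newblock Twin-width VI: the lens of contraction sequences.
\newblock In {\em SODA 2022}. arXiv:2111.00282.

\bibitem{tww1}
Édouard Bonnet, Eun Jung Kim, Stéphan Thomassé, and Rémi Watrigant.
\newblock Twin-width I: tractable FO model checking.
\newblock {\em J. ACM}, 69(1):3:1--3:46, 2022.

\bibitem{GR}
Robert Ganian and Mathis Rocton.
\newblock Computing twin-width via treedepth and vertex integrity.
\newblock In {\em STACS 2026}, volume 364 of LIPIcs, article 42. arXiv:2606.20331.

\bibitem{MT}
Adam Marcus and Gábor Tardos.
\newblock Excluded permutation matrices and the Stanley--Wilf conjecture.
\newblock {\em J. Comb. Theory, Ser. A}, 107(1):153--160, 2004.

\bibitem{Rao}
Michaël Rao.
\newblock Clique-width of graphs defined by one-vertex extensions.
\newblock {\em Discrete Math.}, 308(24):6157--6165, 2008.

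\end{thebibliography}

\end{document}
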